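# Optimal-rate reconstruction of elastic scatterers from one scalar component of the far field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kar and Sini showed that any one of the four pressure/shear blocks of the elastic far-field matrix, known exactly for all directions, yields the convex hull of a Lipschitz obstacle and its distance from points outside that hull. We recover these quantities from one scalar component of one block, measured on arbitrarily small apertures with noise $\varepsilon$. The error is $O(\log\log(1/\varepsilon)/\log(1/\varepsilon))$. For the distance function this rate is optimal, even if the whole far-field matrix is measured. We recover the entire shape at the same rate under an exterior ball condition, and at a power of this rate for all Lipschitz shapes. The scatterer may combine cavities, rigid parts and inclusions with bounded measurable coefficients. Only its leading contrast needs a sign, and only locally.

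## 1. Previous results and what is new

At a fixed frequency, the elastic far field has four blocks, according to whether the incident and observed waves are pressure ($p$) or shear ($s$) waves.

**One block, exact data.** Kar and Sini [1] treat Lipschitz cavities, and Lipschitz inclusions with unchanged density whose shear and bulk moduli satisfy $\mu>\mu_0$ and $\kappa\ge\kappa_0$ (or both reversed). From any one block they reconstruct the support function and the distance from points outside the convex hull. They leave open the case $\mu=\mu_0$. That one block determines the whole shape was proved for $C^4$ cavities in [3] and for Lipschitz cavities and inclusions in [2], again with conditions on both moduli. Rigid obstacles are treated in [4]. These results have no error estimates.

**Rough coefficients.** Monotonicity methods characterize inclusions from the full far-field operator [5]. With boundary data they can separate $\mu$ from the other Lamé parameter [6, 7]. They give no rates.

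**Stability.** The best estimates I know for general elastic inclusions are those of [8] (static) and [9] (time-harmonic). They use vector-valued boundary data and $C^{1,\alpha}$ inclusions with constant coefficients; regular variable coefficients are allowed in [10]. The bound is $C|\log\varepsilon|^{-\eta}$ with an unspecified $\eta\in(0,1]$. For smooth acoustic obstacles, logarithmic estimates with unspecified exponents are in [11, 12], and instability examples are in [13]. I know of no stability estimate from a single elastic block.

The new results are the following.

1. We prove error and stability estimates from a single block, using only one scalar function on arbitrary open apertures.
2. We find the exact order of stability of the distance function reconstructed in [1]. The same order is exact for the whole shape, in a class containing every shape that [1] recovers completely.
3. We prove logarithmic stability of the whole shape for Lipschitz and rougher boundaries, measurable coefficients and unknown physical type. There is no non-resonance assumption.
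4. We remove the conditions on the bulk modulus and density, and settle the case $\mu=\mu_0$. In that case a density jump is seen by every block. A pure bulk jump is seen by the $pp$ block and by no other.

Several ideas are borrowed. Probing with point sources from the outside inward is due to Ikehata [14] and Potthast [12]. The cancellation between the $p$ and $s$ parts of a point source is used in [2, 3]. Working modulo finitely many modes follows [15], and obtaining quantitative approximation by duality follows [16].

## 2. Statement of the results

For compact $K\subset\mathbb R^3$ write $d_K(x)=\operatorname{dist}(x,K)$ and $H_K(\nu)=\max_{x\in K}x\cdot\nu$ for $|\nu|=1$. The Hausdorff distance is $d_{\mathcal H}$. Balls are open, $B_r=B(0,r)$ and $\Omega=B_2$. The strain is $e(u)$, and its trace-free part is $e'(u)$.

The background has shear modulus $\mu_0>0$, bulk modulus $\kappa_0=\lambda_0+\frac23\mu_0>0$ and density $1$. The frequency $\omega>0$ is arbitrary. The wave numbers are $k_p=\omega/\sqrt{\lambda_0+2\mu_0}$ and $k_s=\omega/\sqrt{\mu_0}$.

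### Scatterers

A scatterer occupies a nonempty compact set $D\subset\overline B_1$ with connected complement. It may contain a traction-free cavity $O\subset D$, which is open and Lipschitz, and a measurable rigid part $S\subset D\setminus O$. The total field $U$ vanishes a.e. on $S$ and elsewhere solves
$$\operatorname{div}\big(2\mu e'(U)+\kappa(\operatorname{div}U)I\big)+\omega^2\rho U=0$$
in the weak sense of Section 3. The scattered field satisfies the Kupradze radiation condition. Fix $M\ge1$.

**(H1)** The coefficients $\mu,\kappa,\rho$ are measurable, vanish on $O$, and lie in $[1/M,M]$ elsewhere. They take the background values outside $D$ and, by convention, on $S$. There is a linear extension operator $E$ from $\Omega\setminus\overline O$ to $\Omega$ with
$$\|Eu\|_{H^1(\Omega)}\le M\big(\|e(u)\|_{L^2(\Omega\setminus O)}+\|u\|_{L^2(\Omega\setminus O)}\big).$$

By Korn's inequality, this last bound holds with a constant depending only on the Lipschitz character of $O$.

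We distinguish three classes, each with a leading contrast $\theta$ and an operator $T$.

| Class $j$ | Restrictions | $\theta$ | $Tu$ |
|---|---|---|---|
| $2$ | none | $\mu-\mu_0$ off $S$, and $1$ on $S$ | $\sqrt2\,e'(u)$ |
| $1$ | $O=S=\emptyset$, $\mu\equiv\mu_0$ | $1-\rho$ | $\omega u$ |
| $0$ | $O=S=\emptyset$, $\mu\equiv\mu_0$, $\rho\equiv1$ | $\kappa-\kappa_0$ | $\operatorname{div}u$ |

**(H2)** For each $x\in\partial D$, either $\theta\ge0$ a.e. on $B(x,1/M)$ or $\theta\le0$ a.e. there. Moreover,
$$\int_{B(x,r)}|\theta|\ge r^3/M\qquad(0<r\le1/M).$$

A *scatterer of class $j$* satisfies (H1), the restrictions in the table, and (H2). For suitable $M$, class 2 contains all Lipschitz cavities and rigid bodies. It also contains all Lipschitz inclusions whose shear modulus jumps, by an amount bounded away from zero, with one sign near each boundary component. Different components may be of different kinds.

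### Data

Fix a unit vector $a$, types $\alpha,\beta\in\{p,s\}$, and nonempty open sets $\Gamma,\Gamma'\subset\mathbb S^2$. For scalar $\phi$ put
$$\mathcal D_p\phi=\nabla\partial_a\phi,\qquad \mathcal D_s\phi=\nabla\partial_a\phi+k_s^2\phi\,a .$$
For $\iota\in\{p,s\}$, the field $P_\iota(x,d)=\mathcal D_\iota e^{ik_\iota d\cdot x}$ is a plane wave of type $\iota$. Its polarization is $-k_p^2(a\cdot d)d$ or $k_s^2(a-(a\cdot d)d)$, respectively.

Let $u^\infty_\alpha(\hat x,d)$ be the $\alpha$-part of the far field produced by $P_\beta(\cdot,d)$. Our datum is the scalar function
$$A(\hat x,d)=4\pi\omega^2\,a\cdot u^\infty_\alpha(\hat x,d),\qquad(\hat x,d)\in\Gamma'\times\Gamma .$$

The *a priori data* are $\omega,\mu_0,\kappa_0,M,j,a,\alpha,\beta,\Gamma,\Gamma'$. Constants $c,C>0$ depend only on them. A subscript $t$ indicates further dependence on a parameter $t\in(0,1]$.

### Results

Let $Z_t(K)$ be the set of points that either lie outside $\operatorname{conv}K$, or can be joined to infinity by a path on which $d_K\ge t$.

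We say that $D$ has a *$t$-John exterior* if every point of $\overline B_1\setminus D$ is the start of an arclength-parametrized path $x(\tau)$ that reaches $\partial B_4$ and satisfies $d_D(x(\tau))\ge t\tau$. Put
$$\varpi(\varepsilon)=\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)} .$$

**Theorem 1.** Let $\alpha,\beta$ be arbitrary if $j\in\{1,2\}$, and let $\alpha=\beta=p$ if $j=0$. There are $\varepsilon_0>0$ and a procedure, both depending only on the a priori data, that assigns a compact set $\widehat D$ to each $\varepsilon\in(0,\varepsilon_0]$ and $A^\varepsilon\in L^2(\Gamma'\times\Gamma)$.

For every scatterer of class $j$ with $\|A-A^\varepsilon\|_{L^2}\le\varepsilon$, we have $D\subset\widehat D$ and the following.

**(a)** $0\le H_{\widehat D}-H_D\le C\varpi(\varepsilon)$, and
$$0\le d_D(z)-d_{\widehat D}(z)\le C_t\,\varpi(\varepsilon)\qquad\text{for all }z\in Z_t(D).$$

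**(b)** If the balls $B(z,d_D(z))$, $z\in Z_t(D)$, cover $\mathbb R^3\setminus D$, then
$$d_{\mathcal H}(D,\widehat D)\le C_t\,\varpi(\varepsilon).$$

**(c)** If $D$ has a $t$-John exterior, then
$$d_{\mathcal H}(D,\widehat D)\le C_t\,\varpi(\varepsilon)^{\gamma_t},$$
where $\gamma_t>0$ depends only on $t$ and the a priori data.

**(d)** With no further assumption on $D$, $d_{\mathcal H}(D,\widehat D)\to0$ as $\varepsilon\to0$.

Part (b) applies to all $C^{1,1}$ shapes. It also applies to all shapes whose complement is a union of balls centred outside the convex hull, which includes every shape fully recovered in [1]. Part (c) applies to all Lipschitz shapes.

Stability follows at once. If two scatterers of class $j$ satisfy $\|A_1-A_2\|_{L^2}\le\varepsilon$, apply the theorem to both with $A^\varepsilon=A_1$. Their convex hulls are then within $C\varpi(\varepsilon)$ of each other. If both satisfy the hypothesis of (b), or both that of (c), then $d_{\mathcal H}(D_1,D_2)$ obeys twice the corresponding bound.

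**Theorem 2.**

**(a)** Fix a cavity, a rigid material, or any homogeneous material different from the background. There are $M,c>0$ such that, for every small $\varepsilon$, there are two scatterers $D,D'$ of this kind with these properties:

- They satisfy (H1), (H2) and the hypothesis of Theorem 1(b) for every $t$. They are star-shaped and uniformly Lipschitz.
- Their complete far fields differ by at most $\varepsilon$, for all unit-amplitude incident plane waves and all observation directions.
- $d_{\mathcal H}(D,D')\ge|d_D(z)-d_{D'}(z)|\ge c\,\varpi(\varepsilon)$ for some $z$ outside both convex hulls.

**(b)** In class $0$, the $ps$, $sp$ and $ss$ blocks vanish identically.

Thus the distance estimate in Theorem 1(a) and the estimate in Theorem 1(b) are optimal, and the restriction to $pp$ in class $0$ is necessary. I do not claim optimality for the support function alone, for the subclass of $C^{1,1}$ shapes, or for the exponent $\gamma_t$.

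## 3. Energy estimates

### The direct problem

Let $X=H^1(\Omega;\mathbb C^3)$, with norm $\|\cdot\|$, and let $X_S=\{\varphi\in X:\varphi=0\text{ a.e. on }S\}$. We regard $E$ as a projection on $X$, by first restricting to $\Omega\setminus\overline O$.

Extend each $u\in X$ outside $\Omega$ as the radiating background solution with the same trace. Let $\Lambda u$ be the traction of this extension on $\partial\Omega$. We use two classical facts [17]:

- The exterior Dirichlet problem is well posed. Hence $u\mapsto u|_{B_3}$ is compact from $X$ to $L^2(B_3)$.
- If $\operatorname{Im}\langle\Lambda u,u\rangle=0$, then $u=0$ outside $\Omega$ (Rellich's lemma).

Define
$$b(u,\varphi)=\int_\Omega\Big(2\mu\,e'(u):\overline{e'(\varphi)}+\kappa\operatorname{div}u\,\overline{\operatorname{div}\varphi}-\omega^2\rho\,u\cdot\bar\varphi\Big)-\langle\Lambda u,\varphi\rangle .$$
Let $b_0$ be the same form for the background. The difference $q=b-b_0$ is Hermitian and is an integral over $D$.

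Test the exterior equation with $\chi u$, where $0\le\chi\in C_c^\infty(B_3)$ equals $1$ on $\overline\Omega$. This gives $\operatorname{Re}\langle\Lambda u,u\rangle\le C\|u\|\,\|u\|_{L^2(B_3\setminus\Omega)}$. Together with (H1), it yields
$$\operatorname{Re}b(u,u)\ge M^{-3}\|u\|^2-C\|u\|\,\|u\|_{L^2(B_3\setminus O)}\qquad\text{if }u=Eu. \tag{1}$$

By compactness, $\|u\|_{L^2(B_3)}/\|u\|$ is as small as we wish on a suitable closed subspace of finite codimension. So there is a closed subspace $X_0\subset X$ of finite codimension $m$, **depending only on the a priori data**, such that
$$\operatorname{Re}b(u,u)\ge c\|u\|^2\qquad\text{if }u=Eu\in X_0. \tag{2}$$
This holds for every medium satisfying (H1).

An *incident field* is an entire solution $v$ of the background system. Its total field is a $U\in X_S$ with $b(U,\varphi)=b_0(v,\varphi)$ for all $\varphi\in X_S$. The right side depends only on $\varphi|_{\partial\Omega}$, and neither side depends on the values of $U$ or $\varphi$ in $O$.

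By (1), this problem is Fredholm of index zero on $EX_S$. A solution of the homogeneous problem or of its adjoint satisfies $\operatorname{Im}\langle\Lambda\varphi,\varphi\rangle=0$, so it vanishes on $\partial\Omega$. Therefore $U$ exists, and it is unique outside $\Omega$. Choose $U$ linearly and continuously in $v$.

Put $u=u_v=E(U-v)$. Then
$$u+v\in X_S,\qquad \mathcal L(\varphi):=b_0(u,\varphi)+q(u+v,\varphi)=0\quad(\varphi\in X_S). \tag{3}$$
For incident fields $v,w$, define
$$\mathcal B(v,w)=-b_0(u_v,w).$$

By (3), $b_0(u,\cdot)$ defines a distribution supported in $D$. The field $u$ is its convolution with the Kupradze tensor
$$\omega^{-2}\big(k_s^2\Phi_{k_s}I+\nabla^2(\Phi_{k_s}-\Phi_{k_p})\big),\qquad \Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|}.$$
Taking far fields shows that, for a plane wave $w$ of type $\iota$ and direction $\hat x$,
$$\mathcal B(v,w)=-4\pi\omega^2k_\iota^{-2}\,\overline{w(0)}\cdot u^\infty_\iota(\hat x). \tag{4}$$
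Set $v_g=\int_\Gamma P_\beta(\cdot,d)g(d)\,ds(d)$ and $w_{g'}=\int_{\Gamma'}P_\alpha(\cdot,\hat x)g'(\hat x)\,ds(\hat x)$. Then
$$\mathcal B(v_g,w_{g'})=\pm\iint_{\Gamma'\times\Gamma}A(\hat x,d)\,g(d)\,\overline{g'(\hat x)}, \tag{5}$$
with a sign depending only on $\alpha$.

### Two-sided bounds

For a field $v$ smooth near a compact set $K\subset\overline B_1$, define the seminorms $|v|_{-1,K}=0$ and
$$|v|_{0,K}=\|\operatorname{div}v\|_{L^2(K)},\qquad |v|_{1,K}=|v|_{0,K}+\|v\|_{L^2(K)},$$
$$|v|_{2,K}=\inf\{\|V\|:V\in X,\ V=v\text{ near }K\}.$$
They increase with $K$. They satisfy $|v|_{i-1,K}\le C|v|_{i,K}$ and $\|Tv\|_{L^2(K)}\le C|v|_{j,K}$.

Call an incident field $v$ *regular* if $u_v\in X_0$. This imposes at most $m$ linear conditions on $v$.

**Lemma 3.** Let $v$ be regular.

(i) For every incident field $w$, $\ |\mathcal B(v,w)|\le C|v|_{j,D}|w|_{j,D}$.

(ii) Let $x_0\in\partial D$, $B_*=B(x_0,1/M)$ and $R(v)=|v|_{j,D\setminus B_*}+|v|_{j-1,D}$. Then
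$$|\mathcal B(v,v)|\ge c\int_{B_*}|\theta||Tv|^2-C|v|_{j,D}\,R(v).$$

*Proof.* (i) Suppose $j=2$. Let $V,W\in X$ agree with $v,w$ near $D$. Testing (3) with $u+V$ gives $|b(u,u)|\le C(\|u\|\|V\|+\|V\|^2)$. By (2),
$$\|u\|\le C|v|_{j,D}. \tag{6}$$
Testing (3) with $w-W$ gives $\mathcal B(v,w)=-b_0(u,W)$, and (i) follows.

Suppose $j\le1$. Then $b(u,u)=-q(v,u)$ and $|q(v,u)|\le C|v|_{j,D}\|u\|$, so (6) holds again. Now (i) follows from $\mathcal B(v,w)=q(u+v,w)$.

(ii) Write $q=q_*+q_1$, where $q_*(u,\varphi)=\int_{B_*\setminus S}\theta\,Tu\cdot\overline{T\varphi}$. The form $q_1$ consists of the leading contrast outside $B_*$ and the remaining contrasts on $D$. Hence, by (6),
$$|q_1(v,u)|+|q_1(v,v)|\le C|v|_{j,D}R(v). \tag{7}$$

*Case $\theta\ge0$ on $B_*$.* Here $B_*$ misses $O$. The form $b_0+q_1$ belongs to the medium in which the leading coefficient is reset to its background value on $B_*$. That medium satisfies (H1) with the same $E$, so (2) applies to it. From $\mathcal L(u+v)=0$ we get
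$$\mathcal B(v,v)=b_0(u,u)+q(u+v,u+v).$$
With (7), this gives
$$\operatorname{Re}\mathcal B(v,v)\ge c\|u\|^2+\int_{B_*\setminus S}\theta|T(u+v)|^2-C|v|_{j,D}R(v).$$
Since $T(u+v)=0$ a.e. on $S$, the first two terms dominate $c\int_{B_*}\theta|Tv|^2$.

*Case $\theta\le0$ on $B_*$.* Here $S\cap B_*$ is a null set. If $j=2$, let $\psi\in X$ equal $v$ near $D\setminus B_*$. If $j\le1$, let $\psi=0$. Both $v-\psi$ and $u+\psi$ lie in $X_S$. Testing (3) with each and subtracting real parts gives
$$\operatorname{Re}\mathcal B(v,v)=q(v,v)-\operatorname{Re}b(u,u)-2\operatorname{Re}\mathcal L(\psi).$$
By (6), $|\mathcal L(\psi)|\le C|v|_{j,D}\|\psi\|$. Use (2) and (7), and take the infimum over $\psi$. The result is
$$\operatorname{Re}\mathcal B(v,v)\le-\int_{B_*}|\theta||Tv|^2+C|v|_{j,D}R(v).\qquad\square$$

## 4. The test and the procedure

Put $\sigma=j+\frac12$ and $G_\iota=\mathcal D_\iota\Phi_{k_\iota}$. Then $\operatorname{div}G_s=0$ and $\operatorname{div}G_p=-k_p^2\partial_a\Phi_{k_p}$ away from the origin.

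On bounded sets, $|\nabla^l(\Phi_k-\Phi_0)|\le C|x|^{1-l}$ for $1\le l\le3$. So, for both types,
$$G_\iota=\nabla\partial_a\Phi_0+O(|x|^{-1}),\qquad \nabla G_\iota=\nabla^2\partial_a\Phi_0+O(|x|^{-2}), \tag{8}$$
and also $\operatorname{div}G_p=-k_p^2\partial_a\Phi_0+O(1)$.

Let $x\notin K$ and $r=\min(d_K(x),5)$. Integrate these bounds, using for $|\cdot|_{2,K}$ a cutoff at distance comparable to $r$ from $x$. With a constant $C_1\ge1$, we obtain
$$|G_\iota(\cdot-x)|_{i,K}\le C_1r^{-i-1/2}\quad(i=0,1,2),\qquad |(G_p-G_s)(\cdot-x)|_{2,K}\le C_1r^{-1/2}. \tag{9}$$

Fix distinct points $\xi_1,\dots,\xi_{2m+1}\in B_{1/4}$. Let $n$ be the largest integer with $n^{5n}\le1/\varepsilon$. Then
$$1/n\asymp\varpi(\varepsilon),$$
and $n$ is as large as needed if $\varepsilon_0$ is small. The constants $\delta>0$ and $h_0\in(0,1/(4M)]$ are chosen in Proposition 4.

**Definition.** A *test* for a compact set $K\subset\overline B_1$ consists of a point $y$ and a scale $h\in[1/n,h_0]$ with
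$$h\le d_K(y)\le\tfrac32h,$$
together with densities $g_i\in L^2(\Gamma)$ and $g_i'\in L^2(\Gamma')$, $1\le i\le2m+1$, of norm at most $n^{2n}$, such that
$$|v_{g_i}-h^\sigma G_\beta(\cdot-y-h\xi_i)|_{j,K}\le\delta,\qquad |w_{g_i'}-h^\sigma G_\alpha(\cdot-y-h\xi_i)|_{j,K}\le\delta .$$
Its *value* $I$ is the median, that is the $(m+1)$-st, singular value of the matrix $\big(\mathcal B(v_{g_i},w_{g'_l})\big)_{l,i}$.

The conditions defining a test do not involve the unknown scatterer. Taking the median discards the at most $m$ directions in which the scatterer may resonate.

**Proposition 4.** There are positive constants $\delta,h_0,\tau_0$ and $L\ge5/h_0$, depending only on the a priori data, such that every test for a set $K\supset D$ satisfies
$$d_D(y)\le2h\ \Longrightarrow\ I\ge4\tau_0,\qquad d_D(y)\ge Lh\ \Longrightarrow\ I\le\tau_0 .$$

*Proof.* For a unit vector $\mathbf c\in\mathbb C^{2m+1}$, put
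$$v_{\mathbf c}=\sum\mathbf c_iv_{g_i},\qquad w_{\mathbf c}=\sum\mathbf c_iw_{g_i'},\qquad \Theta_{\mathbf c}=\sum\mathbf c_i\,\partial_a\Phi_0(\cdot-\xi_i).$$
The vectors $\mathbf c$ for which $v_{\mathbf c}$ is regular form a subspace of codimension at most $m$, hence of dimension at least $m+1$.

The function $\nabla^j\Theta_{\mathbf c}$ is real analytic off the points $\xi_i$ and unbounded near at least one of them. So it is nonzero almost everywhere. On the shell $\Sigma=\{1\le|\xi|\le3\}$ we therefore have
$$\int_\Sigma\phi\,|\nabla^j\Theta_{\mathbf c}|^2\ge c\qquad\text{if }|\mathbf c|=1,\quad 0\le\phi\le M,\quad\int_\Sigma\phi\ge1/M. \tag{10}$$
Indeed, the integral is positive and continuous on this set of pairs $(\mathbf c,\phi)$, which is compact when $\phi$ carries the weak-$*$ topology.

Suppose $d_D(y)\le2h$, and let $x_0\in\partial D$ be nearest to $y$. Since $d_D(y)\ge h$, the set $D\cap B(x_0,h)$ lies in $y+h\Sigma$. On this shell, the expansions above give
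$$T\sum\mathbf c_ih^\sigma G_\beta(x-y-h\xi_i)=h^{-3/2}\Big(a_j\,\nabla^j\Theta_{\mathbf c}\big(\tfrac{x-y}{h}\big)+O(h)\Big),$$
where $a_2=\sqrt2$, $a_1=\omega$ and $a_0=-k_p^2$. By (H2) and (10),
$$\int_{B_*}|\theta||Tv_{\mathbf c}|^2\ge c-C(h^2+\delta^2).$$

The set $D\setminus B_*$ is at distance at least $1/(2M)$ from $y$. So (9) gives
$$|v_{\mathbf c}|_{j,D}\le C,\qquad R(v_{\mathbf c})+|v_{\mathbf c}-w_{\mathbf c}|_{j,D}\le C(\delta+h^{1/2}).$$
For $j=0$, the bound on $v_{\mathbf c}-w_{\mathbf c}$ uses $\alpha=\beta$. For regular $v_{\mathbf c}$, Lemma 3 now yields
$$|\mathcal B(v_{\mathbf c},w_{\mathbf c})|\ge|\mathcal B(v_{\mathbf c},v_{\mathbf c})|-|\mathcal B(v_{\mathbf c},v_{\mathbf c}-w_{\mathbf c})|\ge c_*-C(\delta+h^{1/2}),$$
with $c_*>0$ independent of $\delta$ and $h$. Put $\tau_0=c_*/8$, and take $\delta$ and $h_0$ small. The max–min formula for singular values gives $I\ge4\tau_0$.

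Suppose instead that $d_D(y)\ge Lh$. By (9) and Lemma 3(i),
$$|\mathcal B(v_{\mathbf c},w_{\mathbf c'})|\le C(\delta+L^{-\sigma})^2$$
for regular $v_{\mathbf c}$ and every unit vector $\mathbf c'$. Decrease $\delta$ if necessary and take $L$ large. The min–max formula gives $I\le\tau_0$. $\square$

Let $I^\varepsilon$ be the value computed from (5) with $A^\varepsilon$ in place of $A$. Each matrix entry changes by at most $\varepsilon n^{4n}\le n^{-n}$. Hence $|I^\varepsilon-I|\le(2m+1)n^{-n}\le\tau_0$.

**The procedure.** Start with $K=\overline B_1$. As long as there is a test for $K$ with $I^\varepsilon\le2\tau_0$, choose one and replace $K$ by $K\setminus B(y,2h)$. When no such test remains, output $\widehat D=K$.

Each step removes a ball of radius $1/(2n)$ centred at a point of the current $K$, namely a point nearest to $y$. These centres are $1/(2n)$-separated. So the procedure stops after at most $Cn^3$ steps.

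A test used in a step has $I\le3\tau_0$, so $d_D(y)>2h$. Thus $D\subset K$ throughout. At the end every test has $I>\tau_0$, so
$$d_D(y)<Lh\qquad\text{for every test for }\widehat D. \tag{11}$$
It remains to show that there are enough tests.

## 5. Existence of tests

Fix a nonempty compact set $K\subset\overline B_1$. No constant in this section depends on $K$.

Let $\mathcal F$ be the family of radiating solutions $f$ of $(\Delta+k^2)f=0$ in $\mathbb R^3\setminus K$ such that
$$|f|\le\min(d_K,5)^{-\sigma},\qquad \|f^\infty\|_{L^2(-\Gamma_*)}\le n^{-n},$$
where $(k,\Gamma_*)$ is either $(k_\beta,\Gamma)$ or $(k_\alpha,\Gamma')$. Put $\Psi(x)=\sup_{f\in\mathcal F}|f(x)|$ and $\delta_1=\delta/(2C_1)$.

**Lemma 5.** Suppose $h\in[1/n,h_0]$, $h\le d_K(y)\le\frac32h$, and $\Psi\le\delta_1h^{-\sigma}$ on $B(y,h/4)$. Then there is a test for $K$ with point $y$ and scale $h$.

*Proof.* Let $V=h^\sigma G_\beta(\cdot-y-h\xi_i)$. Let $\ell$ be a linear functional on fields smooth near $K$, with $|\ell(\cdot)|\le|\cdot|_{j,K}$. It is a distribution supported in $K$. Put
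$$\tau=\|\ell(P_\beta(\cdot,d))\|_{L^2(\Gamma)}=\sup_{\|g\|_{L^2}\le1}|\ell(v_g)|.$$

The function $f(x)=C_1^{-1}\ell(G_\beta(\cdot-x))$ is a radiating solution. It obeys the required pointwise bound by (9), and
$$f^\infty(-d)=(4\pi C_1)^{-1}\ell(P_\beta(\cdot,d)).$$
If $\tau\le n^{-n}$, then $f\in\mathcal F$, and so $|\ell(V)|\le\delta/2$. Otherwise (9) gives $|\ell(V)|\le C\le n^{2n}\tau$, since $n$ is large. In both cases
$$|\ell(V)|\le\delta/2+n^{2n}\tau .$$

By the Hahn–Banach theorem, the $|\cdot|_{j,K}$-distance from $V$ to the convex set $\{v_g:\|g\|_{L^2}\le n^{2n}\}$ is at most $\delta/2$. This gives $g_i$. The same argument gives $g_i'$. $\square$

The optimal rate depends on the following three-ball inequality. Its exponent is linear in the distance to the outer sphere, and its constant stays bounded up to that sphere.

**Lemma 6.** Let $(\Delta+k^2)f=0$ in $B(z,r)$, where $r\le5$ and $k\in\{k_p,k_s\}$. Suppose $|f|\le1$ there, and $|f|\le\eta\le1$ on $B(z,r/8)$. Then
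$$|f(x)|\le C\eta^{c(1-|x-z|/r)}\qquad(x\in B(z,r)).$$

*Proof.* The function $U(\xi,\xi_4)=f(z+r\xi)e^{kr(\xi_4-1)}$ is harmonic in the unit ball of $\mathbb R^4$. It is bounded by $1$, and by $\eta$ on the ball of radius $1/8$.

Write $((x-z)/r,0)=(1-s)\nu$ with $|\nu|=1$. We may assume $s\le7/8$. For $\zeta=\zeta_1+i\zeta_2$ in the unit disc, let $\mathfrak m(\zeta)$ be the mean of $U(\zeta_1\nu+\zeta_2\nu')$ over the unit vectors $\nu'\in\mathbb R^4$ orthogonal to $\nu$.

Then $\Delta\mathfrak m+(2/\zeta_2)\partial_2\mathfrak m=0$, so $W=\zeta_2\mathfrak m$ is harmonic in the disc. Hence $F=\partial_2W+i\partial_1W$ is holomorphic. On the real axis, $F(\zeta_1)=U(\zeta_1\nu)$.

Since $|W|\le|\zeta_2|$, the interior gradient estimate gives
$$|F(\zeta)|\le C\,\frac{|\zeta_2|+s}{s}\le C\,\frac{|1-\zeta|}{s}\qquad(|\zeta|\le1-s/2).$$
It also gives $|F|\le C\eta$ for $|\zeta|\le1/16$. So the holomorphic function $sF(\zeta)/(1-\zeta)$ is bounded by $C$ on the first disc and by $C\eta$ on the second. Hadamard's three-circles theorem at $\zeta=1-s$ gives $|F(1-s)|\le C\eta^\vartheta$, where
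$$\vartheta=\frac{\log\big((1-s/2)/(1-s)\big)}{\log\big(16(1-s/2)\big)}\ge\frac{s}{2\log16}.$$
Finally, $f(x)=e^{kr}F(1-s)$. $\square$

**Lemma 7.**

(i) $\Psi(x)\le Ce^{-cn}$ for $|x|\ge3$.

(ii) Let $x_0,\dots,x_J=y$ lie in $\overline B_4\setminus K$, with $|x_0|=4$ and $|x_{i+1}-x_i|\le d_K(x_i)/8$. Then
$$\Psi\le C\,d_K(y)^{-\sigma}\exp\big(-ne^{-C(J+1)}\big)\qquad\text{on }B(y,d_K(y)/4).$$

(iii) If $0<s\le\min(4,\operatorname{dist}(x,\operatorname{conv}K))$, then $\Psi(x)\le Cs^{-\sigma}e^{-cns}$.

(iv) Let $z\in Z_t(K)$ and $0<r\le\min(5,d_K(z))$. If $s=r-|x-z|>0$, then $\Psi(x)\le C_ts^{-\sigma}e^{-c_tns}$.

*Proof.* (i) For $|x|>1$, expand $f\in\mathcal F$ as $\sum_lh_l^{(1)}(k|x|)Y_l(\hat x)$, where $Y_l$ is a spherical harmonic of degree $l$. We use these standard facts [18]:

- $f^\infty=k^{-1}\sum(-i)^{l+1}Y_l$, and $\sup|Y_l|\le\sqrt{2l+1}\,\|Y_l\|_{L^2}$.
- $|h_l^{(1)}(\tau)|$ decreases in $\tau>0$. For fixed $\tau$ it is comparable to $(2l-1)!!\,\tau^{-l}$, uniformly in $l$.

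Since $|f|\le1$ on $\partial B_2$, we have $\|Y_l\|_{L^2}\le C(2k)^l/(2l-1)!!$. So the terms of $f^\infty$ with $l>n$ sum to at most $(C/n)^n$, uniformly on the sphere.

The spectral inequality [19] states that every sum $Y$ of spherical harmonics of degree at most $n$ satisfies
$$\|Y\|_{L^2(\mathbb S^2)}\le C^{n+1}\|Y\|_{L^2(-\Gamma_*)}. \tag{12}$$
Applied to the remaining terms of $f^\infty$, it gives $\|Y_l\|_{L^2}\le(C/n)^n$ for $l\le n$.

Now let $|x|\ge3$. The terms of $f(x)$ with $l\le n/2$ contribute at most $n^{n/2}(C/n)^n$. The others contribute at most $C\sum_{l>n/2}\sqrt{2l+1}\,(2/3)^l$. This proves (i).

(ii) Put $d_i=d_K(x_i)\le5$ and
$$\eta_i=(d_i/2)^\sigma\sup_{B(x_i,d_i/16)}\Psi\le1 .$$
Lemma 6 on $B(x_i,d_i/2)$ gives $\Psi\le Cd_i^{-\sigma}\eta_i^{c}$ on $B(x_i,d_i/4)$, with $0<c<1$. That ball contains $B(x_{i+1},d_{i+1}/16)$, so $\eta_{i+1}\le C\eta_i^c$. Hence $\eta_J\le C^{1/(1-c)}\eta_0^{c^J}$. By (i), $\eta_0\le Ce^{-cn}$. This proves (ii).

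For (iii) and (iv) we use the following implication, in which the constants may change from hypothesis to conclusion. If $B(z,r)$ misses $K$ and $r\le5$, then
$$\Psi\le Cr^{-\sigma}e^{-cnr}\text{ on }B(z,r/8)\quad\Longrightarrow\quad\Psi(x)\le Cs^{-\sigma}e^{-cns}\ \text{ for }s=r-|x-z|>0. \tag{13}$$
To see this, apply Lemma 6 on $B(z,r-s/2)$, where every $f\in\mathcal F$ is bounded by $(s/2)^{-\sigma}$. The exponent at $x$ is at least $cs/(2r)$.

(iii) If $\operatorname{dist}(x,\operatorname{conv}K)\ge4$, then $|x|\ge3$ and (i) applies. Otherwise we may take $s$ equal to this distance. Write $x=x'+s\nu$, where $x'$ is the nearest point of $\operatorname{conv}K$. The ball $B(x'+5\nu,5)$ misses $K$, and the concentric ball of radius $5/8$ lies outside $B_3$. Apply (i) and (13).

(iv) It suffices to verify the hypothesis of (13) for $B(z,r)$.

Suppose $z\notin\operatorname{conv}K$. Choose a unit vector $\nu$ with $z\cdot\nu\ge H_K(\nu)$, and put $z_1=z+r\nu/4$. The ball $B(z_1,r/16)$ is at distance at least $3r/16$ from $\operatorname{conv}K$. By (iii), we may apply (13) to $B(z_1,r/2)\subset B(z,r)$. This gives the required bound on $B(z_1,3r/8)$, which contains $B(z,r/8)$.

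Suppose $z\in\operatorname{conv}K$. Then $z$ is joined to $\partial B_4$ by a chain in $\overline B_4\cap\{d_K\ge t\}$ with steps at most $t/8$. In a chain with the fewest points, nonconsecutive points are more than $t/8$ apart. So $J\le C_t$, and (ii) gives the required bound. $\square$

## 6. Proof of Theorem 1

Let $K=\widehat D$. We know that $D\subset K\subset\overline B_1$. By (11) and Lemma 5, the following holds.

> **(T)** If $h\in[1/n,h_0]$, $h\le d_K(y)\le\frac32h$, and $\Psi\le\delta_1h^{-\sigma}$ on $B(y,h/4)$, then $d_D(y)<Lh$.

**Step 1.** *Let $z\in Z_t(K)$, $x\in K$ and $\eta\ge0$, with $|x-z|\le d_K(z)+\eta$. Then*
$$d_D(x)\le C_t(\eta+1/n). \tag{14}$$

Put $h=2\eta+C_*/n$, where $C_*\ge1$ is a large constant depending on $t$. Since $d_D(x)\le2$, we may assume $h<\min(t,h_0/4)$.

Suppose first that $d_K(z)\ge h$, and put $r=\min(5,d_K(z))$. If $d_K(z)>5$, move $z$ toward $x$ by the distance $d_K(z)-5$. The new centre has $d_K\ge5$, so it lies outside $\operatorname{conv}K$. In either case $B(z,r)$ now satisfies the hypotheses of Lemma 7(iv), and $|x-z|\le r+\eta$.

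Take $y\in[z,x]$ with $|y-z|=r-h$. Then $h\le d_K(y)\le|y-x|\le\frac32h$. On $B(y,h/4)$, Lemma 7(iv) gives
$$\Psi\le C_th^{-\sigma}e^{-c_tC_*}\le\delta_1h^{-\sigma},$$
provided $C_*$ is large. By (T), $d_D(x)\le(L+2)h$.

Suppose next that $d_K(z)<h$. Since $h<t$, the point $z$ must lie outside $\operatorname{conv}K$. Choose $\nu$ with $z\cdot\nu\ge H_K(\nu)$, and put $y=z+4h\nu$. Then
$$4h\le\operatorname{dist}(y,\operatorname{conv}K)\le d_K(y)\le|y-x|\le6h .$$
By Lemma 7(iii), (T) applies at the scale $4h$ if $C_*$ is large. So $d_D(x)\le(4L+6)h$. This proves (14).

**Step 2: parts (a) and (b).** In (14), take $x$ nearest to $z$ and $\eta=0$. This gives
$$d_D(z)\le d_K(z)+C_t/n\qquad(z\in Z_t(K)). \tag{15}$$
As $\tau\to\infty$ we have $d_K(\tau\nu)=\tau-H_K(\nu)+o(1)$, and likewise for $D$. So (15) with $t=1$ gives $H_K\le H_D+C/n$.

In the remaining claims we may assume that $n$ is large in terms of $t$, because $d_{\mathcal H}(K,D)\le2$. We show that each $z\in Z_t(D)$ is within $C/n$ of some $z'\in Z_{t/2}(K)$.

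If $z\notin\operatorname{conv}D$, choose $\nu$ with $z\cdot\nu>H_D(\nu)$. Then $z'=z+(C/n)\nu$ lies outside $\operatorname{conv}K$.

Otherwise $z$ is joined to infinity by a path on which $d_D\ge t$. If $d_K\le t/2$ somewhere on this path, the last such point lies in $Z_{t/2}(K)$ and violates (15). So we may take $z'=z$.

Applying (15) at $z'$ proves (a), since distance functions are 1-Lipschitz.

For (b), let $x\in K\setminus D$. Choose $z\in Z_t(D)$ with $|x-z|<d_D(z)$. By (a), $|x-z'|\le d_K(z')+C_t/n$. Then (14) gives $d_D(x)\le C_t/n$.

**Step 3: part (c).** Let $x\in K$ with $\Delta=d_D(x)\in(0,2]$. Take a John path from $x$, stopped when it first meets $\partial B_4$. Its length is at most $5/t$, and
$$d_D(x(\tau))\ge\max(t\tau,\Delta-\tau)\ge t(\tau+\Delta)/3 .$$

We have $d_K<d_D/L$ at its start and $d_K>d_D/L$ at its end. Let $y$ be the last point at which $d_K=d_D/L$, and put $h=d_K(y)$. Then
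$$t\Delta/(3L)\le h\le5/L\le h_0,\qquad d_D(y)=Lh .$$
On the part of the path after $y$ we have $d_K\ge d_D/L$. So on that part
$$\int\frac{d\tau}{d_K}\le C_t\log(4/\Delta).$$

Traverse this part backward. From $x_i$, take as $x_{i+1}$ the first point at distance $d_K(x_i)/8$ from $x_i$, or $y$ if there is none. Each full step contributes at least $1/9$ to the integral. We obtain a chain as in Lemma 7(ii), with $J+1\le C_t\log(4/\Delta)$. Hence
$$\Psi\le Ch^{-\sigma}\exp\big(-n(\Delta/4)^{C_t}\big)\qquad\text{on }B(y,h/4).$$

The conclusion of (T) fails at $(y,h)$, so one of its hypotheses fails. Thus either $h<1/n$ or $n(\Delta/4)^{C_t}\le C$. In both cases $\Delta\le C_tn^{-\gamma_t}$ for some $\gamma_t>0$.

**Step 4: part (d).** Fix $\Delta>0$. The complement of $D$ is open and connected. By compactness, $\{x\in\overline B_1:d_D(x)\ge\Delta\}$ lies in $Z_t(D)$ for some $t>0$. By (a), this set misses $K$ once $C_t/n<\Delta$. $\square$

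**Remark (finitely many measurements).** The proof works for any measures of bounded mass on the apertures for which (12) holds. Choose $(n+1)^2$ points in a closed cap of each aperture, maximizing the absolute value of the interpolation determinant for spherical harmonics of degree at most $n$. The Lagrange basis functions are then bounded by $1$ on the cap. So (12) holds for the normalized counting measure on these points. Theorem 1 therefore needs only $(n+1)^4=O(\varpi(\varepsilon)^{-4})$ values of $A$, each known to within $\varepsilon$.

## 7. Proof of Theorem 2

**Part (b).** In class 0, $q(v,\cdot)=0$ for every shear wave $v$, since $\operatorname{div}v=0$. So shear waves are not scattered. Also $\mathcal B(v,w)=q(u_v+v,w)=0$ for every incident field $v$ and every shear wave $w$. By (4), no shear wave is radiated.

**Part (a): the shapes.** Let $Q_\tau$ be the rotation through the angle $\tau$ about the $x_3$-axis. For large $N$, put
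$$z_l=(1+1/N)\,Q_{2\pi l/N}e_1,\qquad D_N=\overline B_1\setminus\bigcup_{l=0}^{N-1}B(z_l,2/N),\qquad D_N'=Q_{\pi/N}D_N .$$

The removed balls are separated by gaps comparable to $1/N$. At a point $x\in\partial B(z_l,2/N)\cap\overline B_1$, the outer normal $\nu=\frac N2(z_l-x)$ of $D_N$ satisfies
$$x\cdot\nu=\tfrac N4\big(|z_l|^2-|x|^2-4N^{-2}\big)\ge\tfrac14 .$$
So the boundaries are radial graphs with a uniform Lipschitz constant. Hence (H1) and (H2) hold with a fixed $M$. The centres $z_l$ lie outside $\overline B_1$, so the hypothesis of Theorem 1(b) holds for every $t$.

The squared distance from $e_1$ to any rotated centre is at least $N^{-2}+4\sin^2(\pi/2N)\ge5N^{-2}$. Thus $e_1\in D_N'$, and
$$d_{D_N}(z_0)-d_{D_N'}(z_0)\ge1/N. \tag{16}$$

**A uniform bound.** Mark the objects belonging to $D_N$ with the index $N$. We claim that, for large $N$,
$$|\mathcal B_N(v,w)|\le C\|v\|\,\|w\|. \tag{17}$$
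It suffices to bound $\|U\|$ uniformly by the norm of the functional $b_N(U,\cdot)$ on $X_{S_N}$, for $U=E_NU\in X_{S_N}$.

If this fails, there are such fields $U_N$, along a sequence $N\to\infty$, with $\|U_N\|=1$ and with those functionals tending to zero in norm. Pass to a weak limit $U$. Since $\overline B_{1-1/N}\subset D_N\subset\overline B_1$, the field $U$ solves the homogeneous problem for the unit ball made of the same material.

By Rellich's lemma and analyticity, $U=0$ outside $B_1$. In the rigid case, $U=0$ in $B_1$ as well. In the penetrable case, $U$ is then a compactly supported solution of the constant-coefficient system of the inclusion, so again $U=0$. In all cases $\|U_N\|_{L^2(B_3\setminus O_N)}\to0$. This contradicts (1), and (17) follows.

**The far fields.** Let $v,w$ be plane waves of unit amplitude and of any types. Put $v^\tau(x)=Q_\tau v(Q_{-\tau}x)$, and define $w^\tau$ in the same way. These are incident fields for complex $\tau$ too. The function
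$$\phi(\tau)=\mathcal B_N(v^\tau,w^{\bar\tau})$$
is entire. By (17), $|\phi(\tau)|\le\exp(Ce^{|\operatorname{Im}\tau|})$.

For real $\tau$, the number $\phi(\tau)$ is the value of $\mathcal B(v,w)$ for the scatterer $Q_{-\tau}D_N$. Hence $\phi$ has period $2\pi/N$, and its Fourier coefficients $\phi_l$ vanish unless $N$ divides $l$. Shifting the contour to $|\operatorname{Im}\tau|=\log N$ gives $|\phi_l|\le e^{CN}N^{-|l|}$. Therefore
$$|\phi(0)-\phi(-\pi/N)|\le2\sum_{l\in N\mathbb Z\setminus\{0\}}e^{CN}N^{-|l|}\le(C/N)^N .$$

By (4), the complete far fields of $D_N$ and $D_N'$ differ uniformly by at most $(C/N)^N$, with a larger $C$. For small $\varepsilon$, the least $N$ with $(C/N)^N\le\varepsilon$ satisfies $1/N\asymp\varpi(\varepsilon)$. Together with (16), this proves the theorem. $\square$
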